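\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\eps}{\varepsilon}

\title[Stochastic Landau-Lifshitz-Bloch equation]
{Invariant measures of the Landau-Lifshitz-Bloch equation in unbounded domains: a short proof of existence and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

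\begin{document}

\begin{abstract}
This paper concerns the stochastic Landau-Lifshitz-Bloch equation on $\R^d$, $d=1,2$, with linear multiplicative and additive noise. We give a short, self-contained proof of the theorems of Huang, Qiu and Wang: the equation is well posed in $H^1$, it has invariant measures, these measures are tight in $H^1$ uniformly in the noise intensity, and their limits are invariant for the limiting equation. Both dimensions are treated at once. One comparison estimate in $L^2$ gives existence, uniqueness and continuous dependence of solutions. One function with compact sublevel sets in $H^1$ gives all the required tightness. No martingale solutions, weak topologies, artificial viscosity or energy equation in $H^1$ are needed.
\end{abstract}

\maketitle

\section{Introduction}

The Landau-Lifshitz-Bloch (LLB) equation was derived by Garanin \cite{Ga} to describe ferromagnets at temperatures where the length of the magnetization is not conserved. Above the Curie temperature, and with all physical constants set to one, the spin polarization $\bu(t,x)\in\R^3$ obeys
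$$
\partial_t\bu=\Delta\bu+\bu\times\Delta\bu-(1+|\bu|^2)\bu .
$$
Weak solutions in bounded domains were constructed by Le \cite{Le}. We study a random perturbation of this equation on $\R^d$, where $d\in\{1,2\}$ throughout.

\subsection{Motivations}
Thermal fluctuations are modeled by a Stratonovich noise in the effective field. Let $W=\{W_k\}_{k\ge1}$ be independent real Wiener processes on a stochastic basis $(\Omega,\mathcal F,\{\mathcal F_t\}_{t\ge0},\PP)$ satisfying the usual conditions, and let $\ff_k:\R^d\to\R^3$ satisfy
\begin{equation}\label{hyp}
\sum_{k=1}^\infty\|\ff_k\|_{W^{1,\infty}\cap H^1}<\infty .
\end{equation}
All function spaces consist of $\R^3$-valued functions on $\R^d$ unless stated otherwise. For a noise intensity $\eps\in[0,1]$, the equation is
$$
d\bu=\big(\Delta\bu+\bu\times\Delta\bu-(1+|\bu|^2)\bu\big)dt
+\eps\sum_{k=1}^\infty(\bu\times\ff_k+\ff_k)\circ dW_k .
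$$
Its It\^o form is
\begin{equation}\label{llb}
d\bu=\bF^\eps(\bu)\,dt+\sum_{k=1}^\infty\bG_k^\eps(\bu)\,dW_k,
\end{equation}
where $\bG_k^\eps(\bu)=\eps(\bu\times\ff_k+\ff_k)$ and
$$
\bF^\eps(\bu)=\Delta\bu+\bu\times\Delta\bu-(1+|\bu|^2)\bu
+\frac{\eps^2}{2}\sum_{k=1}^\infty(\bu\times\ff_k)\times\ff_k .
$$

In bounded domains, martingale solutions were obtained by Jiang, Ju and Wang \cite{JJW}. Brze\'zniak, Goldys and Le \cite{BGL} obtained pathwise solutions and invariant measures. On $\R^d$ the Sobolev embeddings are not compact, and the problem was solved in two papers.

Huang, Qiu and Wang \cite{HQW} constructed solutions from those of \cite{BGL} on expanding balls, using the Skorokhod-Jakubowski and Yamada-Watanabe theorems. They found invariant measures by the weak Feller method of \cite{MS}. For $d=1$ they also proved uniform tightness and stability of these measures, by means of tail estimates and convergence of solutions in $H^1$. That argument rests on the energy equation in $H^1$, which was not available for $d=2$. Qiu, Huang and Wang \cite{QHW} later settled the case $d=2$. They added a term $-\delta\Delta^2\bu$, solved the new equation, estimated its tails in $H^1$, and let $\delta\to0$.

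Our purpose is to show that these results have a direct proof, in which the solutions of \eqref{llb} are localized and compared only in $L^2$.

\subsection{Main results}
We begin with well-posedness, which is \cite[Theorem 1.1]{HQW}.

\begin{theorem}\label{thm1}
Assume \eqref{hyp}, and let $\eps\in[0,1]$ and $\bu_0\in H^1$. On the given stochastic basis there is a unique process $\bu=\bu^\eps(\cdot,\bu_0)$ with the following properties.

{\rm (i)}. It is progressively measurable and weakly continuous in $H^1$, and for all $T>0$, $p\ge1$ and $r\in[1,2)$,
$$
\bu\in L^p\big(\Omega;L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\big),\qquad
\bu\times\Delta\bu\in L^{pr}\big(\Omega;L^r(0,T;L^2)\big).
$$

{\rm (ii)}. Almost surely, for all $t\ge0$,
\begin{equation}\label{int}
\bu(t)=\bu_0+\int_0^t\bF^\eps(\bu(s))\,ds+\sum_{k=1}^\infty\int_0^t\bG^\eps_k(\bu(s))\,dW_k\quad\text{in }L^2 .
\end{equation}
\end{theorem}

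We prove this by showing that frequency truncations of \eqref{llb} are Cauchy in probability. The multiplicative noise is a pointwise rotation, so it cancels in the $L^2$ balance for the difference of two solutions. A truncation, or a change of $\eps$, only adds a remainder of small expectation, and Gronwall's inequality then applies path by path. The resulting estimate (Lemma \ref{compare}) also gives uniqueness, continuity in $(\eps,\bu_0)$ and the Markov property.

For bounded Borel $\varphi:H^1\to\R$, put $\bP^\eps_t\varphi(\bu_0)=\E\varphi(\bu^\eps(t,\bu_0))$. Let $\mathcal I^\eps$ be the set of invariant measures of \eqref{llb}. These are the Borel probability measures $\mu$ on $H^1$ with $\int\bP_t^\eps\varphi\,d\mu=\int\varphi\,d\mu$ for all such $\varphi$ and all $t\ge0$. The main theorem is the following.

\begin{theorem}\label{thm2}
Assume \eqref{hyp} and let $d\in\{1,2\}$.

{\rm (i)}. The set $\mathcal I^\eps$ is nonempty for every $\eps\in[0,1]$.

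{\rm (ii)}. The union $\bigcup_{\eps\in[0,1]}\mathcal I^\eps$ is tight in $H^1$. If $\eps_n\to\eps_0$ in $[0,1]$ and $\mu_n\in\mathcal I^{\eps_n}$, then $\{\mu_n\}$ has a subsequence converging weakly as measures on $H^1$, and every such limit lies in $\mathcal I^{\eps_0}$.

{\rm (iii)}. There is a constant $C$ such that $\int\|\bu\|_{H^2}^2\,d\mu\le C\eps^2$ for all $\eps\in[0,1]$ and $\mu\in\mathcal I^\eps$. In particular, $\mathcal I^0=\{\delta_0\}$.
\end{theorem}

Parts (i) and (ii) contain \cite[Theorem 1.2]{HQW}, where (ii) is restricted to $d=1$, as well as the main theorem of \cite{QHW}. Part (iii) is a by-product. The contribution of this paper is the proof.

The point is that tails need not be estimated in $H^1$. The dissipation controls time averages of the $H^2$ norm, and on bounded subsets of $H^2$, convergence in $L^2$ implies convergence in $H^1$. It therefore suffices to bound the time averages of
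$$
\Psi(\bu)=\|\bu\|_{H^2}^2+\int_{\R^d}\phi(x)|\bu(x)|^2dx
$$
for a single function $\phi$ that tends to infinity slowly. The second term is handled by It\^o's formula in $L^2$, from which $\bu\times\Delta\bu$ drops out pointwise.

Several ingredients come from earlier work. The cancellations in Lemma \ref{algebra}, and the use of Ladyzhenskaya's inequality there, are from \cite{Le,BGL}. Frequency truncation is Friedrichs' method; it is applied to the deterministic LLB equation in \cite{PW}, and to a related stochastic equation, together with compactness, in \cite{LX}. For Cauchy arguments in place of compactness, see \cite{FMRR,GZ}. Our weighted estimate is a form of the tail estimates of \cite{Wa,HQW}, and weights are a familiar tool for invariant measures on unbounded domains \cite{EH,MSY}. That continuity in $L^2$ and a smoothing of test functions suffice to identify invariant limits was observed in \cite{QHW}. The truncation in Proposition \ref{moment} is a standard device; see \cite{KS}.

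Section 2 proves Theorem \ref{thm1}. Section 3 constructs $\Psi$ and an invariant measure, and Section 4 completes the proof of Theorem \ref{thm2}.

Besides the Sobolev, Rellich, Prokhorov and Burkholder-Davis-Gundy (BDG) theorems, we use two textbook facts. The first follows from Picard iteration and localization, and the second is It\^o's formula; see \cite[Chapters 4 and 7]{DZ}.

\begin{proposition}\label{sde}
Let $X$ be a separable Hilbert space.

{\rm (i)}. Let $b:X\to X$ and $(\sigma_k):X\to\ell^2(X)$ be Lipschitz on bounded sets, and let $z_0\in X$. Then $dz=b(z)dt+\sum_k\sigma_k(z)dW_k$, $z(0)=z_0$, has a unique continuous adapted solution up to time $\lim_{R\to\infty}\tau_R$, where $\tau_R=\inf\{t:\|z(t)\|_X\ge R\}$. It is measurable with respect to the completed $\sigma$-algebra generated by $W$, and its law does not depend on the stochastic basis.

{\rm (ii)}. Let $dz=b\,dt+\sum_k\sigma_k\,dW_k$, where $b,\sigma_k$ are progressively measurable and $\|b\|_X+\sum_k\|\sigma_k\|_X^2$ is almost surely locally integrable in time. Then, for every bounded symmetric operator $S$ on $X$,
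$$
d(Sz,z)_X=\Big(2(Sz,b)_X+\sum_k(S\sigma_k,\sigma_k)_X\Big)dt+2\sum_k(Sz,\sigma_k)_X\,dW_k .
$$
\end{proposition}

\section{Existence and uniqueness of solutions}

In this section we bound the frequency truncations of \eqref{llb}, compare them with each other, and pass to the limit. From now on \eqref{hyp} is assumed. The letter $C$ denotes constants that depend only on $d$, on $\{\ff_k\}$ and on any subscripts shown.

\subsection{Construction of approximate solutions}
Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2$. On $H^1$ and $H^2$ we use the norms
$$
\|\bu\|_1^2=\|\bu\|^2+\|\nabla\bu\|^2,\qquad \|\bu\|_2^2=\|\bu\|_1^2+\|\Delta\bu\|^2,
$$
extended by $+\infty$ to the rest of $L^2$. Since $d\le2$, the space $H^2$ is an algebra, and
\begin{equation}\label{sob}
\|\bu\|_{L^4}^2\le C\|\bu\|\,\|\bu\|_1,\qquad
\|\bu\|_{L^\infty}\le C_a\|\bu\|_1^{1-a}\|\bu\|_2^{a}\quad(0<a\le1).
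\end{equation}

Let $\Pi_n$ be the Fourier multiplier with symbol $1_{\{|\xi|\le n\}}$. We set $\Pi_\infty=I$ and $1/\infty=0$. Each $\Pi_n$ is an orthogonal projection of $L^2$ that commutes with derivatives, and
\begin{equation}\label{proj}
\|(I-\Pi_n)\bu\|\le n^{-1}\|\bu\|_1,\qquad\bu\in H^1 .
\end{equation}
For finite $n$, all Sobolev norms are equivalent on $X_n=\Pi_nL^2$. Because $\|\bu\|_j=\sup_{n\in\N}\|\Pi_n\bu\|_j$, both extended norms are lower semicontinuous on $L^2$. By Fatou's lemma,
$$
Y_T(\bu)=\sup_{t\le T}\|\bu(t)\|_1^2+\int_0^T\|\bu(t)\|_2^2\,dt
$$
and each of its two terms are lower semicontinuous on $C([0,T];L^2)$.

For $\bu,\bv,\psi\in H^2$ and $\bw=\bu-\bv$ we have the crude bounds
\begin{gather}
\|\bF^\eps(\bu)\|\le C(1+\|\bu\|)(1+\|\bu\|_2^2),\label{F1}\\
|(\bF^\eps(\bu)-\bF^\eps(\bv),\psi)|\le C(1+\|\bu\|_2^2+\|\bv\|_2^2)\|\bw\|\,\|\psi\|_2,\label{F2}\\
\sum_k\|\bG_k^\eps(\bu)\|_1^2\le C\eps^2(1+\|\bu\|_1^2),\qquad
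\sum_k\|\bG_k^\eps(\bu)-\bG_k^\eps(\bv)\|^2\le C\|\bw\|^2.\label{G}
\end{gather}
They follow from \eqref{hyp} and $H^2\subset L^\infty$. For \eqref{F2} we also use
\begin{equation}\label{split}
\bu\times\Delta\bu-\bv\times\Delta\bv=\bw\times\Delta\bu+\bv\times\Delta\bw,
\end{equation}
together with $(\Delta\bw,\psi)=(\bw,\Delta\psi)$ and $(\bv\times\Delta\bw,\psi)=(\bw,\Delta(\psi\times\bv))$.

The structure of the equation enters through the next lemma. Put $h=\sum_k|\ff_k|^2$, an integrable scalar function. By a \emph{weight} we mean a bounded Lipschitz function $\phi:\R^d\to[0,\infty)$ with $|\nabla\phi|\le\phi$ almost everywhere.

\begin{lemma}\label{algebra}
There is a constant $K\ge1$ such that the following hold for all $\eps\in[0,1]$, all $\bu,\bv\in H^2$ and all weights $\phi$, with $\bw=\bu-\bv$ and $\|\bu\|_*^2=K\|\bu\|^2+\|\nabla\bu\|^2$:
\begin{align}
2(\phi\bu,\bF^\eps(\bu))+\sum_k(\phi\bG_k^\eps(\bu),\bG_k^\eps(\bu))
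&\le\int_{\R^d}\phi\,(\eps^2h-|\bu|^2-|\nabla\bu|^2)\,dx,\label{A1}\\
2((K-\Delta)\bu,\bF^\eps(\bu))+\sum_k\|\bG_k^\eps(\bu)\|_*^2
&\le C\eps^2-\|\bu\|_2^2,\label{A2}\\
2(\bw,\bF^\eps(\bu)-\bF^\eps(\bv))+\eps^2\sum_k\|\bw\times\ff_k\|^2
&\le C\|\bv\|_1^2\|\bv\|_2^2\|\bw\|^2.\label{A3}
\end{align}
\end{lemma}

\begin{proof}
For $y,z\in\R^3$ we have
\begin{equation}\label{cross}
y\cdot(y\times z)=z\cdot(y\times z)=0,\qquad y\cdot((y\times z)\times z)=-|y\times z|^2 .
\end{equation}
Hence, pointwise in $x$,
$$
2\bu\cdot\bF^\eps(\bu)+\sum_k|\bG_k^\eps(\bu)|^2=2\bu\cdot\Delta\bu-2(1+|\bu|^2)|\bu|^2+\eps^2h .
$$
Multiplying by $\phi$ and integrating gives \eqref{A1}, because
$$
2(\phi\bu,\Delta\bu)\le\int_{\R^d}\phi\,(2|\bu||\nabla\bu|-2|\nabla\bu|^2)\,dx\le\int_{\R^d}\phi\,(|\bu|^2-|\nabla\bu|^2)\,dx .
$$

Next, $(\Delta\bu,\bu\times\Delta\bu)=0$ and
$$
(\Delta\bu,(1+|\bu|^2)\bu)=-\int_{\R^d}\Big((1+|\bu|^2)|\nabla\bu|^2+2\sum_j(\bu\cdot\partial_j\bu)^2\Big)dx\le0 .
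$$
Thus $-2(\Delta\bu,\bF^\eps(\bu))\le-2\|\Delta\bu\|^2+C\|\Delta\bu\|\|\bu\|$. By \eqref{G} and Young's inequality, there is a constant $C_0$ with
$$
-2(\Delta\bu,\bF^\eps(\bu))+\sum_k\|\nabla\bG_k^\eps(\bu)\|^2\le-\|\Delta\bu\|^2+C_0(\eps^2+\|\bu\|_1^2).
$$
Take $K=C_0+1$ and add $K$ times \eqref{A1} with $\phi=1$. This gives \eqref{A2}.

Finally, by \eqref{split}, \eqref{cross} and the monotonicity of $y\mapsto|y|^2y$, the left side of \eqref{A3} is at most $-2\|\bw\|_1^2+2(\bw,\bv\times\Delta\bw)$. Integration by parts, \eqref{sob} and Young's inequality give
\begin{align*}
(\bw,\bv\times\Delta\bw)&=-\sum_j(\bw,\partial_j\bv\times\partial_j\bw)
\le\|\bw\|_{L^4}\|\nabla\bv\|_{L^4}\|\nabla\bw\|\\
&\le C\|\bw\|_1^{3/2}\big(\|\bw\|\,\|\bv\|_1\|\bv\|_2\big)^{1/2}
\le\|\bw\|_1^2+C\|\bv\|_1^2\|\bv\|_2^2\|\bw\|^2.\qedhere
\end{align*}
\end{proof}

Let $n\in\N\cup\{\infty\}$. An \emph{$(\eps,n)$-solution} is a continuous adapted $L^2$-valued process $\bu$ such that $Y_T(\bu)<\infty$ almost surely for every $T$, and
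\begin{equation}\label{trunc}
d\bu=\Pi_n\bF^\eps(\bu)\,dt+\sum_k\Pi_n\bG_k^\eps(\bu)\,dW_k .
\end{equation}
The initial value may be random. By \eqref{F1},
\begin{equation}\label{FL1}
\int_0^T\|\bF^\eps(\bu)\|\,dt\le C_T(1+Y_T(\bu))^{3/2}.
\end{equation}
So \eqref{trunc} makes sense in $L^2$, and Proposition \ref{sde}(ii) applies with $X=L^2$, also when $n=\infty$.

\begin{lemma}\label{apriori}
For all $n\in\N$, $\eps\in[0,1]$ and $\bu_0\in H^1$, there is an $(\eps,n)$-solution $\bu$ with $\bu(0)=\Pi_n\bu_0$ such that, for all $T>0$ and $p\ge2$,
\begin{gather}
\E\,Y_T(\bu)^p\le C_{p,T}(1+\|\bu_0\|_1^{2p}),\label{E1}\\
\E\int_0^T\|\bu(t)\|_2^2\,dt\le K\|\bu_0\|_1^2+C\eps^2T.\label{E2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{F2} and \eqref{G}, the coefficients of \eqref{trunc} are Lipschitz on bounded subsets of $X_n$. Let $\bu$ and $\tau_R$ be given by Proposition \ref{sde}(i). We apply It\^o's formula in $X_n$ with $S=K-\Delta$. Since $S\bu\in X_n$ and $\Pi_n$ does not increase $\|\cdot\|_*$, inequality \eqref{A2} gives, up to time $\tau_R$,
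\begin{equation}\label{energy}
\|\bu(t)\|_*^2+\int_0^t\|\bu\|_2^2\,ds\le K\|\bu_0\|_1^2+C\eps^2t+M(t),
\end{equation}
where $dM=2\sum_k(S\bu,\bG_k^\eps(\bu))\,dW_k$ and $M(0)=0$. By \eqref{G}, $d\langle M\rangle\le C(1+\|\bu\|_1^2)^2dt$. The function $y(t)=\E\,Y_{t\wedge\tau_R}(\bu)^p$ is bounded on $[0,T]$, because the norms on $X_n$ are equivalent. By \eqref{energy} and the BDG and H\"older inequalities,
$$
y(t)\le C_{p,T}\Big(1+\|\bu_0\|_1^{2p}+\int_0^ty(s)\,ds\Big),\qquad t\le T .
$$
Gronwall's inequality bounds $y(T)$ independently of $R$. As $\PP(\tau_R\le T)\le R^{-2p}y(T)$, the solution is global, and \eqref{E1} follows on letting $R\to\infty$. Then $M$ is a martingale, and the expectation of \eqref{energy} gives \eqref{E2}.
\end{proof}

\subsection{Comparison of approximate solutions}
The next estimate allows the truncation, the noise intensity and the initial value to vary together.

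\begin{lemma}\label{compare}
Let $\bu$ be an $(\eps,n)$-solution and $\bv$ an $(\eta,m)$-solution, where $\eps,\eta\in[0,1]$ and $n,m\in\N\cup\{\infty\}$. Fix $T>0$ and put
$$
\delta=|\eps-\eta|+\frac1n+\frac1m,\qquad\Theta=1+Y_T(\bu)+Y_T(\bv).
$$
Then, almost surely,
\begin{equation}\label{comp}
\sup_{t\le T}\|\bu(t)-\bv(t)\|^2\le\big(\|\bu(0)-\bv(0)\|^2+Z\big)\,e^{CY_T(\bv)^2},
\end{equation}
where $Z\ge0$ is a random variable with $Z=0$ if $\delta=0$, and $\E Z\le C_T\,\delta\,\E(\Theta^2)$ otherwise.
\end{lemma}

\begin{proof}
The difference $\bw=\bu-\bv$ satisfies
$$
d\bw=(\bF^\eps(\bu)-\bF^\eps(\bv)+\ba)\,dt+\sum_k(\eps\,\bw\times\ff_k+\bb_k)\,dW_k,
$$
with the error terms
\begin{align*}
\ba&=(\Pi_n-I)\bF^\eps(\bu)+(I-\Pi_m)\bF^\eta(\bv)+\bF^\eps(\bv)-\bF^\eta(\bv),\\
\bb_k&=(\Pi_n-I)\bG_k^\eps(\bu)+(I-\Pi_m)\bG_k^\eta(\bv)+\bG_k^\eps(\bv)-\bG_k^\eta(\bv).
\end{align*}
Since $(\bw,\bw\times\ff_k)=0$, It\^o's formula and \eqref{A3} give
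$$
\|\bw(t)\|^2\le\|\bw(0)\|^2+Q(t)+C\int_0^t\|\bv\|_1^2\|\bv\|_2^2\|\bw\|^2\,ds,
$$
where
$$
Q(t)=\int_0^t\Big(2(\bw,\ba)+\sum_k(2\eps\,\bw\times\ff_k+\bb_k,\bb_k)\Big)ds+2\sum_k\int_0^t(\bw,\bb_k)\,dW_k .
$$
We have $\int_0^T\|\bv\|_1^2\|\bv\|_2^2\,ds\le Y_T(\bv)^2$. So Gronwall's inequality, applied to each path, proves \eqref{comp} with $Z=\sup_{t\le T}|Q(t)|$.

If $\delta=0$, then $\ba=\bb_k=0$ and $Z=0$. In general, we move the projections in $(\bw,\ba)$ onto $\bw$ and use \eqref{proj} and \eqref{G}. This gives, on $[0,T]$,
$$
|(\bw,\ba)|\le C\delta\|\bw\|_1\big(\|\bF^\eps(\bu)\|+\|\bF^\eta(\bv)\|+\|\bv\|\big),\qquad
\sum_k\|\bb_k\|^2\le C\delta^2\Theta .
$$
Also $\|\bw\|_1^2\le2\Theta$ and $\delta\le3$. By \eqref{FL1}, the Lebesgue integral in $Q$ is at most $C_T\delta\Theta^2$ in absolute value. The stochastic integral has quadratic variation at most $CT\delta^2\Theta^2$. The BDG inequality now gives the bound on $\E Z$.
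\end{proof}

We shall use the following consequence. Consider a sequence of pairs $(\bu,\bv)$ as in the lemma, along which $\E(\Theta^2)$ is bounded, $\delta\to0$, and $\|\bu(0)-\bv(0)\|\to0$ in probability. The first factor on the right of \eqref{comp} tends to zero in probability, and the second is bounded in probability. Hence
\begin{equation}\label{conv}
\sup_{t\le T}\|\bu(t)-\bv(t)\|\to0\quad\text{in probability.}
\end{equation}

\subsection{Passage to the limit of approximate solutions}

\begin{proof}[Proof of Theorem \ref{thm1}]
Any process satisfying (i) and (ii) is an $(\eps,\infty)$-solution, since the right side of \eqref{int} is continuous in $L^2$. Uniqueness is therefore the case $\delta=0$ of Lemma \ref{compare}.

For existence, let $\bu_n$ be the solutions from Lemma \ref{apriori}. By \eqref{E1} and \eqref{conv}, they are Cauchy in probability in $C([0,T];L^2)$ for every $T$. Their limit $\bu$ is continuous and adapted. Pass to an almost surely convergent subsequence and use lower semicontinuity and Fatou's lemma. This shows that $\bu$ \emph{also satisfies} \eqref{E1} \emph{and} \eqref{E2}.

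Let $\psi\in X_m$ and $n\ge m$. Then
$$
(\bu_n(t),\psi)=(\bu_0,\psi)+\int_0^t(\bF^\eps(\bu_n),\psi)\,ds+\sum_k\int_0^t(\bG_k^\eps(\bu_n),\psi)\,dW_k .
$$
By \eqref{F2},
$$
\int_0^T|(\bF^\eps(\bu_n)-\bF^\eps(\bu),\psi)|\,ds\le C\|\psi\|_2\big(T+Y_T(\bu_n)+Y_T(\bu)\big)\sup_{t\le T}\|\bu_n(t)-\bu(t)\|,
$$
which tends to zero in probability. The stochastic integrals converge in probability by the Lipschitz bound in \eqref{G}. Thus \eqref{int} holds when tested against $\psi$. Both sides of \eqref{int} are continuous $L^2$-valued processes by \eqref{FL1}, and $\bigcup_mX_m$ contains a countable dense subset of $L^2$. This proves (ii).

The paths of $\bu$ are continuous in $L^2$ and locally bounded in $H^1$, hence weakly continuous in $H^1$. The process is progressively measurable in $H^1$, being the pointwise limit of the continuous adapted processes $\Pi_n\bu$. Finally, for $r\in[1,2)$, take $a=2/r-1$ in \eqref{sob}. Then
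$$
\int_0^T\|\bu\times\Delta\bu\|^r\,dt\le C_r\int_0^T\|\bu\|_1^{2r-2}\|\bu\|_2^2\,dt\le C_rY_T(\bu)^r .
$$
Together with \eqref{E1}, this proves (i).
\end{proof}

\section{Existence of invariant measures}

In this section we run the Krylov-Bogoliubov argument in $H^1$, with test functions that are continuous in the weaker $L^2$ norm. Let $\mathscr C$ be the set of restrictions to $H^1$ of bounded continuous functions on $L^2$. Then $\mathscr C\subset C_b(H^1)$. Conversely, any $g\in C_b(H^1)$ is the bounded pointwise limit of the functions $g\circ\Pi_n\in\mathscr C$. So $\mathscr C$ determines Borel probability measures on $H^1$.

\begin{lemma}\label{semigroup}
Let $\varphi\in\mathscr C$ and $s,t\ge0$.

{\rm (i)}. The map $(\eps,\bu_0)\mapsto\bP_t^\eps\varphi(\bu_0)$ is continuous on $[0,1]\times H^1$.

{\rm (ii)}. $\bP^\eps_{s+t}\varphi=\bP_s^\eps\bP_t^\eps\varphi$.
\end{lemma}

\begin{proof}
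If $(\eps_j,\bu_{0,j})\to(\eps,\bu_0)$, then \eqref{E1} and \eqref{conv} show that $\bu^{\eps_j}(t,\bu_{0,j})\to\bu^\eps(t,\bu_0)$ in $L^2$ in probability. This gives (i).

For (ii), let $\bu=\bu^\eps(\cdot,\bu_0)$. For $z\in H^1$, let $\bv(\cdot,z)$ be the solution with initial value $z$ driven by $W(s+\cdot)-W(s)$. By its construction and Proposition \ref{sde}(i), it is independent of $\mathcal F_s$ and has the law of $\bu^\eps(\cdot,z)$. Choose finitely valued $\mathcal F_s$-measurable variables $\zeta_j\to\bu(s)$ in $H^1$ almost surely. Both $\bv(\cdot,\zeta_j)$ and $\bu(s+\cdot)$ are $(\eps,\infty)$-solutions for the shifted noise and filtration. Lemma \ref{compare}, with $\delta=0$ and $\bu(s+\cdot)$ as the second solution, gives $\bv(t,\zeta_j)\to\bu(s+t)$ in $L^2$ almost surely. By (i),
$$
\E\varphi(\bu(s+t))=\lim_{j\to\infty}\E\varphi(\bv(t,\zeta_j))=\lim_{j\to\infty}\E\,\bP_t^\eps\varphi(\zeta_j)=\E\,\bP_t^\eps\varphi(\bu(s)).\qedhere
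$$
\end{proof}

For $\varphi\in\mathscr C$, the function $\bP_t^\eps\varphi(\bu_0)$ is separately continuous in $t$ and $\bu_0$, hence jointly measurable. By approximation and the monotone class theorem, it is jointly measurable for every bounded Borel $\varphi$ on $H^1$. Since $\mathscr C$ determines measures, $\mu\in\mathcal I^\eps$ if and only if
\begin{equation}\label{inv}
\int\bP_t^\eps\varphi\,d\mu=\int\varphi\,d\mu\qquad\text{for all }t\ge0,\ \varphi\in\mathscr C .
\end{equation}

We now construct $\Psi$. For each $r$, the function $\theta_r(x)=\min\{1,e^{|x|-r}\}$ is a weight. By dominated convergence, $\int\theta_rh\,dx\to0$ as $r\to\infty$. Choose $0<r_1<r_2<\cdots$ with $\int\theta_{r_j}h\,dx\le2^{-j}$. Then $\phi_N=\theta_{r_1}+\dots+\theta_{r_N}$ is a weight, and
$$
\phi_N\le N,\qquad\phi_N(x)=N\ \text{ for }|x|\ge r_N,\qquad\int_{\R^d}\phi_Nh\,dx\le1 .
$$
Define lower semicontinuous functions from $L^2$ to $[0,\infty]$ by
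$$
\Psi_N(\bu)=\|\bu\|_2^2+\int_{\R^d}\phi_N|\bu|^2dx,\qquad\Psi=\sup_N\Psi_N .
$$
The sequence $\Psi_N$ is increasing and does not depend on $\eps$.

\begin{lemma}\label{lyap}
{\rm (i)}. For every $R>0$, the set $\{\Psi\le R\}$ is compact in $H^1$.

{\rm (ii)}. There is a constant $C_*$ such that, for all $\eps\in[0,1]$, $\bu_0\in H^1$, $N\in\N$ and $T>0$,
\begin{equation}\label{avg}
\frac1T\int_0^T\E\,\Psi_N(\bu^\eps(t,\bu_0))\,dt\le C_*\eps^2+\frac{K+N}{T}\|\bu_0\|_1^2 .
\end{equation}
\end{lemma}

\begin{proof}
The set $\{\Psi\le R\}$ is closed in $L^2$ and bounded in $H^2$. Its elements satisfy $\int_{|x|\ge r_N}|\bu|^2dx\le R/N$ for every $N$. By Rellich's theorem on balls, it is compact in $L^2$. The inequality $\|\nabla\bw\|^2\le\|\bw\|\,\|\Delta\bw\|$ shows that a sequence in this set which converges in $L^2$ also converges in $H^1$. This proves (i).

Let $\bu=\bu^\eps(\cdot,\bu_0)$. Apply It\^o's formula in $L^2$, with $S$ the multiplication by $\phi_N$. The stochastic integral is a martingale by \eqref{G} and \eqref{E1}. Hence \eqref{A1} gives
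$$
\E\int_0^T\!\!\int_{\R^d}\phi_N|\bu|^2\,dx\,dt\le\int_{\R^d}\phi_N|\bu_0|^2dx+\eps^2T\int_{\R^d}\phi_Nh\,dx\le N\|\bu_0\|^2+\eps^2T .
$$
Adding \eqref{E2} proves (ii).
\end{proof}

By Lemma \ref{lyap}(i) and Chebyshev's inequality, the family
$$
\mathscr M=\Big\{\mu\text{ a Borel probability measure on }H^1:\ \int\Psi\,d\mu\le C_*\Big\}
$$
is tight in $H^1$.

\begin{theorem}\label{exist}
For every $\eps\in[0,1]$, equation \eqref{llb} has an invariant measure on $H^1$.
\end{theorem}

\begin{proof}
For $n\in\N$, let $\nu_n(\Gamma)=\frac1n\int_0^n\PP(\bu^\eps(s,0)\in\Gamma)\,ds$. Taking $\bu_0=0$ in \eqref{avg} and letting $N\to\infty$, we find $\nu_n\in\mathscr M$. By Prokhorov's theorem, a subsequence converges weakly to some $\mu$. For $\varphi\in\mathscr C$ and $t\ge0$, Lemma \ref{semigroup}(ii) gives
$$
\Big|\int(\bP_t^\eps\varphi-\varphi)\,d\nu_n\Big|
=\frac1n\Big|\int_n^{n+t}\bP_s^\eps\varphi(0)\,ds-\int_0^t\bP_s^\eps\varphi(0)\,ds\Big|
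\le\frac{2t}{n}\sup|\varphi| .
$$
Since $\bP_t^\eps\varphi-\varphi\in C_b(H^1)$ by Lemma \ref{semigroup}(i), the limit $\mu$ satisfies \eqref{inv}.
\end{proof}

\section{Limiting behavior of invariant measures}

It remains to show that every invariant measure belongs to $\mathscr M$, and to identify the limits. No moment of the measure is assumed in advance.

\begin{proposition}\label{moment}
If $\eps\in[0,1]$ and $\mu\in\mathcal I^\eps$, then $\int\Psi\,d\mu\le C_*\eps^2$.
\end{proposition}

\begin{proof}
The function $g_N=\min\{N,\Psi_N\}$ is bounded and Borel on $H^1$. By invariance, Fubini's theorem and \eqref{avg},
\begin{align*}
\int g_N\,d\mu&=\int\Big(\frac1T\int_0^T\bP_t^\eps g_N(\bu_0)\,dt\Big)d\mu(\bu_0)\\
&\le\int\min\Big\{N,\ C_*\eps^2+\frac{K+N}{T}\|\bu_0\|_1^2\Big\}\,d\mu(\bu_0).
\end{align*}
Letting $T\to\infty$, dominated convergence gives $\int g_N\,d\mu\le C_*\eps^2$. Since $g_N$ increases to $\Psi$, monotone convergence finishes the proof.
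\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part (i) is Theorem \ref{exist}. Part (iii) follows from Proposition \ref{moment}, since $\|\bu\|_2^2\le\Psi(\bu)$. The same proposition gives $\bigcup_{\eps\in[0,1]}\mathcal I^\eps\subset\mathscr M$, so this union is tight in $H^1$.

Now let $\eps_n\to\eps_0$ and $\mu_n\in\mathcal I^{\eps_n}$. Prokhorov's theorem provides a weakly convergent subsequence. Take any such subsequence, keep the same notation, and call its limit $\mu$. Then $\delta_{\eps_n}\otimes\mu_n\to\delta_{\eps_0}\otimes\mu$ weakly on $[0,1]\times H^1$. For $\varphi\in\mathscr C$ and $t\ge0$, the joint continuity in Lemma \ref{semigroup}(i) therefore gives
$$
\int\bP_t^{\eps_0}\varphi\,d\mu=\lim_{n\to\infty}\int\bP_t^{\eps_n}\varphi\,d\mu_n=\lim_{n\to\infty}\int\varphi\,d\mu_n=\int\varphi\,d\mu .
$$
By \eqref{inv}, $\mu\in\mathcal I^{\eps_0}$. This proves (ii).
\end{proof}

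\begin{thebibliography}{99}

\bibitem{BGL} Z. Brze\'zniak, B. Goldys and K. N. Le, Existence of a unique solution and invariant measures for the stochastic Landau-Lifshitz-Bloch equation, \emph{J. Differential Equations} 269 (2020), 9471--9507.

\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{EH} J.-P. Eckmann and M. Hairer, Invariant measures for stochastic PDE's in unbounded domains, \emph{Nonlinearity} 14 (2001), 133--151.

\bibitem{FMRR} C. L. Fefferman, D. S. McCormick, J. C. Robinson and J. L. Rodrigo, Higher order commutator estimates and local existence for the non-resistive MHD equations and related models, \emph{J. Funct. Anal.} 267 (2014), 1035--1056.

\bibitem{Ga} D. A. Garanin, Fokker-Planck and Landau-Lifshitz-Bloch equations for classical ferromagnets, \emph{Phys. Rev. B} 55 (1997), 3050--3057.

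\bibitem{GZ} N. Glatt-Holtz and M. Ziane, Strong pathwise solutions of the stochastic Navier-Stokes system, \emph{Adv. Differential Equations} 14 (2009), 567--600.

\bibitem{HQW} D. Huang, Z. Qiu and B. Wang, Invariant measures and their limiting behavior of the Landau-Lifshitz-Bloch equation in unbounded domains, arXiv:2410.02436; \emph{Nonlinearity} 39 (2026), 055013. Theorem numbers refer to the arXiv version.

\bibitem{JJW} S. Jiang, Q. Ju and H. Wang, Martingale weak solutions of the stochastic Landau-Lifshitz-Bloch equation, \emph{J. Differential Equations} 266 (2019), 2542--2574.

\bibitem{KS} S. Kuksin and A. Shirikyan, \emph{Mathematics of Two-Dimensional Turbulence}, Cambridge University Press, 2012.

\bibitem{Le} K. N. Le, Weak solutions of the Landau-Lifshitz-Bloch equation, \emph{J. Differential Equations} 261 (2016), 6699--6717.

\bibitem{LX} B. Liu and F. Xu, Well-posedness of the stochastic Landau-Lifshitz-Baryakhtar equation in $\R^d$, arXiv:2609.38888.

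\bibitem{MS} B. Maslowski and J. Seidler, On sequentially weakly Feller solutions to SPDE's, \emph{Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl.} 10 (1999), 69--78.

\bibitem{MSY} O. Misiats, O. Stanzhytskyi and N. K. Yip, Existence and uniqueness of invariant measures for stochastic reaction-diffusion equations in unbounded domains, arXiv:1411.0298.

\bibitem{PW} Y. Peng and H. Wang, Strong solutions of the Landau-Lifshitz-Bloch equation in Besov space, arXiv:2211.03056.

\bibitem{QHW} Z. Qiu, D. Huang and B. Wang, Stability of invariant measures of the stochastic Landau-Lifshitz-Bloch equation with vanishing noise, arXiv:2604.11412.

\bibitem{Wa} B. Wang, Attractors for reaction-diffusion equations in unbounded domains, \emph{Physica D} 128 (1999), 41--52.

\end{thebibliography}

\end{document}
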